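# MINIMAX RATES AND EFFICIENCY BOUNDS FOR COVARIATE-ADJUSTED NONLINEAR REGRESSION

Claude

*Autonomous unpublished manuscript*

In covariate-adjusted nonlinear regression, the response and predictors are seen only after multiplication by unknown functions of a confounder. Existing estimators are root $n$-consistent when these functions have several derivatives. We study distortions of any Hölder exponent $s>0$, with possibly unbounded predictors. The rate $n^{-\min\{1/2,\,4s/(4s+1)\}}$ is attained for every smooth identifiable regression function, and it cannot be improved even in the linear model with two predictors. For $s>1/4$ we derive the semiparametric efficiency bound and construct an estimator that attains it. For $s\le 1/4$ we show, under regularity conditions, that a rank condition decides whether the local minimax variance of a given model is finite. We compute that variance, which is a step function of $s$.

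**1. Introduction.** Suppose that $n$ independent copies of $(U,\widetilde X,\widetilde Y)$ are drawn from the model

$$
(1)\qquad Y=f(X,\beta)+\varepsilon,\qquad \widetilde Y=\psi(U)Y,\qquad \widetilde X_r=\phi_r(U)X_r,\quad r=1,\dots,q .
$$

Here $f$ is known, $\beta\in\Theta\subset\mathbb R^p$, and $X$, $\varepsilon$ and the scalar confounder $U$ are mutually independent, with $\mathbb E\varepsilon=0$. The distorting functions are positive and unknown, and $\mathbb E\psi(U)=\mathbb E\phi_r(U)=1$. We ask how accurately $\beta$ can be estimated.

Şentürk and Müller (2005, 2006) introduced the linear case. For general $f$, Cui, Guo, Lin and Zhu (2009) divided the data by kernel estimates of the distortions and applied least squares. Their main theorem gives root $n$ asymptotic normality. It requires nonzero means of $Y$ and $X_r$, and Lipschitz third derivatives of the density of $U$ and of its products with the distortions. Zhang, Zhu and Liang (2012) treated single-index distortions. Calibration by absolute means or variances removes the condition on the means [Delaigle, Hall and Zhou (2016), Zhang and Zhou (2020)]. These papers analyze particular estimators, and we know of no published lower bound for model (1).

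We prove three results for distortions of smoothness $s$.

* Theorem 1 gives an asymptotically normal root $n$ estimator. It applies for every $s>1/4$, and for every $s>0$ under rank conditions. It needs neither nonzero means nor a density for $U$.
* Theorem 2 gives the exact local minimax risk. It shows that the limiting variance in Theorem 1 is optimal and that the main rank condition is necessary. The case $s>1/4$ includes the smooth model of Cui et al. (2009).
* Theorem 3 drops the rank conditions. The rate $n^{-\min\{1/2,\,4s/(4s+1)\}}$ is then attainable, and it is the minimax rate in the linear model and in monotone single-index models. Thus $1/4$ is the exact smoothness needed to guarantee root $n$-consistency.

Several ingredients come from other problems. We remove smoothing noise with the split-sample Taylor expansion of Koltchinskii and Li (2023). The moments of the remaining distortion are treated as nuisance parameters, as Evdokimov and Zeleneev (2023) do for small measurement errors. The moment equations are weighted as in Carrasco and Florens (2000). Our bound involves the higher order scores of Bhattacharyya (1946), which Waterman and Lindsay (1996) and Bonhomme, Jochmans and Weidner (2024) use for orthogonalization. Escanciano and Terschuur (2026) study the variance cost of second order orthogonality. The exponent $4s/(4s+1)$, close pairs and moment-matched priors are familiar from variance estimation [Robins et al. (2008), Shen et al. (2020)]. Here the lower bound must also preserve the independence of $X$ and $\varepsilon$, and we obtain it from a beta–gamma identity.

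Section 2 constructs the root $n$ estimator. Sections 3 and 4 treat the efficiency bound and the minimax rate, and Section 5 lists what remains open. Conditions and proofs are in the Appendix.

**2. Point estimation and asymptotic behavior.** Put $Z=(Z_0,\dots,Z_q)=(Y,X)$ and $\phi_0=\psi$, so that $\widetilde Z=\phi(U)Z$. Products, quotients, exponentials and absolute values of vectors are taken coordinatewise. For a multi-index $\alpha$, $|\alpha|$ is its order and $z^\alpha=\prod_r z_r^{\alpha_r}$. Let $P$ be the law of $Z$ and $\mathbb P_n$ the sample average, and put $Ph=\mathbb Eh(Z)$, $\nu=\mathbb E|Z|$ and $\hat\nu=\mathbb P_n|\widetilde Z|$.

For $0<s\le1/2$, we measure smoothness by

$$
V_s(\phi)=\sup_{u_0<\dots<u_j}\Big(\sum_i\|\phi(u_i)-\phi(u_{i-1})\|^{1/s}\Big)^{s}.
$$

This is finite for $s$-Hölder functions on a bounded interval, and it permits jumps. Smoother functions are covered by $s=1/2$. Set

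$$
K=\lfloor 1/(2s)\rfloor,\qquad \mathcal A=\{\alpha:2\le|\alpha|\le K\}.
$$

The set $\mathcal A$ is empty when $s>1/4$.

A *configuration* $\theta=(\beta,P,\phi,P_U)$ is a specification of (1) in which $U$ has a continuous distribution function. The class $\mathcal M(L)$ consists of the configurations with $V_s(\phi)\le L$, $1/L\le\phi_r\le L$, $\nu_r\ge1/L$ and $\mathbb E\|Z\|^4\le L$.

For $h$ with values in a Hilbert space and $c\in\mathbb R^{\mathcal A}$, define

$$
D_\alpha h(z)=\partial_t^\alpha h(tz)\big|_{t=(1,\dots,1)},\qquad Q_c=\sum_{\alpha\in\mathcal A}c_\alpha D_\alpha,\qquad \|h\|_m=\max_{|\alpha|\le m}\sup_z\frac{\|D_\alpha h(z)\|}{1+\|z\|}.
$$

For smooth $h$, $D_\alpha h=z^\alpha\partial^\alpha h$. The first order operators are written $D_0,\dots,D_q$.

We first estimate $Ph$. Fix $\rho>0$ with $(1-\rho)(K+1)s>1/2$ and an integer $M>\max(K,1/\rho)$, and let $N=\lceil n^{1-\rho}\rceil$. Set aside $N\lceil\log^2n\rceil$ observations, and cut the line into $N$ cells at every $\lceil\log^2n\rceil$th of their ordered $U$ values. Only $o(n)$ observations are lost, so we keep writing $n$ for the number that remain.

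List the $n_B$ observations of a cell $B$ in their original order and form $3M-1$ consecutive groups of size $\lfloor n_B/(3M-1)\rfloor$. Let $\hat A_1,\dots,\hat A_{M-1}$ be the means of $|\widetilde Z|$ in the first $M-1$ groups. Let $\hat A_0$ be the coordinatewise median of the means in the next $2M-1$ groups. Given a function $\Psi(A,\tilde z)$, average

$$
(2)\qquad \sum_{j=0}^{M-1}\frac1{j!}\,\partial_A^j\Psi(\hat A_0,\widetilde Z_i)[\hat A_1-\hat A_0,\dots,\hat A_j-\hat A_0]
$$

over $i$ in the last group, then over the $n_B$ cyclic shifts of the list, and then over cells with weights $n_B/n$. Call the result $\mathbb T(\Psi)$, setting it to zero if it is undefined. Put

$$
\hat Ph=\mathbb T\{h(\hat\nu\tilde z/A)\},\qquad \hat C_rh=\mathbb T\{(A_r/\hat\nu_r-1)h(\hat\nu\tilde z/A)\}.
$$

The second statistic estimates the covariance of $\phi_r(U)$ and $h(Z)$, which is known to be zero. Write

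$$
h^\circ(z)=h(z)-Ph-\sum_r(PD_rh)(|z_r|/\nu_r-1).
$$

PROPOSITION 1. *There are $\gamma>0$ and random vectors $v,v^0,\dots,v^q\in\mathbb R^{\mathcal A}$, with $\alpha$th coordinates $O_P(N^{-s|\alpha|})$, such that*

$$
(3)\qquad \hat Ph=\mathbb P_n\Big\{h(Z)+\sum_r(PD_rh)(\phi_r(U)-1)\frac{|Z_r|}{\nu_r}\Big\}+PQ_vh+O_P(n^{-1/2-\gamma}),
$$

$$
(4)\qquad \hat C_rh=\mathbb P_n\{(\phi_r(U)-1)h^\circ(Z)\}+PQ_{v^r}h+O_P(n^{-1/2-\gamma}).
$$

*This holds along every sequence of configurations in $\mathcal M(L)$ and of nonrandom $h$ with $\|h\|_{M+2}$ bounded. Moreover, $\sup_{\|h\|_M\le1}(\|\hat Ph\|+\|\hat C_rh\|)=O_P(1)$.*

The vector $v$ consists of moments of the distortion left within cells. We estimate a correction for it together with $\beta$.

Let $\mathcal X$ be the domain of $x$. Choose $a_j\in C_c^\infty(\mathcal X)$ and $b_k\in C_c^\infty(\mathbb R)$ with sequentially dense linear spans. With $e=y-f(x,\beta)$, put

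$$
H^0=(a_j(x))_j,\quad H^1_\beta=(a_j(x)e)_j,\quad H^2_\beta=(a_j(x)b_k(e))_{j,k},\quad \bar H=(a_j(x)b_k(y))_{j,k},
$$

and $H_\beta=(H^0,H^1_\beta,H^2_\beta)$. Each coordinate $g$ satisfies $\|\partial_\beta^i\partial_z^{\alpha'}D_\alpha g\|\le C_g(1+\|z\|)$ for $i\le2$ and $|\alpha|+|\alpha'|\le M+K+2$. By the Leibniz and chain rules, $C_g$ can be taken as a product of a norm of $a_j$ and a norm of $b_k$. We rescale these functions so that $\sum_gC_g<\infty$. All four vectors then lie in $\ell^2$.

For $\mathbf m=(m^0,m^1,m^2)$, define

$$
\Phi(\mathbf m)=\big((m^1_j)_j,\ (m^2_{jk}m^0_l-m^2_{lk}m^0_j)_{j,k,l}\big).
$$

Then $\Phi(PH_\beta)=0$ at the true value $\beta^0$. Let $\epsilon_n=N^{-s}\log n$ and $\mathcal B_n=\{c:|c_\alpha|\le\epsilon_n^{|\alpha|},\ \alpha\in\mathcal A\}$. For $\vartheta=(\beta,c,c^0,\dots,c^q)\in\Theta\times\mathcal B_n^{q+2}$, set

$$
G_n(\vartheta)=\Big(\Phi\{\hat P(1+Q_c)H_\beta\},\ (\hat C_r\bar H+\hat PQ_{c^r}\bar H)_{r}\Big).
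$$

Let $\bar\vartheta=(\bar\beta,\dots)$ minimize $\|G_n\|$.

One linear correction makes $\bar\beta$ efficient. Write $H=H_{\beta^0}$, let a dot denote the $\beta$-derivative at $\beta^0$, and let $\mathrm d\Phi$ be the derivative of $\Phi$ at $PH$. For $\Delta=(t,d,d^0,\dots,d^q)$ define $\mathsf E\Delta=t$ and

$$
J\Delta=\big(\mathrm d\Phi\{P\dot H\,t+PQ_dH\},\ (PQ_{d^r}\bar H)_r\big),
$$

$$
\xi=\Big(\mathrm d\Phi\Big\{H+\sum_r(PD_rH)(\phi_r(U)-1)\frac{|Z_r|}{\nu_r}\Big\},\ \big((\phi_r(U)-1)\bar H^\circ\big)_r\Big),\qquad \Omega=\mathbb E\,\xi\xi^* .
$$

Obtain $\hat J$ and $\hat\Omega=\mathbb P_n\hat\xi\hat\xi^*$ by substituting $\bar\beta,\hat P,\hat\nu$ for $\beta^0,P,\nu$, and $(\hat\phi_i,\widetilde Z_i/\hat\phi_i)$ for $(\phi(U_i),Z_i)$. Here $\hat\phi_i=\hat A_0/\hat\nu$ is computed from the unshifted list of the cell containing $U_i$. The estimator and its estimated variance are

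$$
(5)\qquad \hat\beta=\bar\beta+\hat WG_n(\bar\vartheta),\qquad \hat\Sigma=\hat W\hat\Omega\hat W^*,\qquad \hat W=-\mathsf E\hat J^*\Big(\hat J\hat J^*+\frac{\hat\Omega}{\log n}+\frac{I}{\log^2n}\Big)^{-1}.
$$

To describe the limit, take $e=y-f(x,\beta^0)$, $a\in C_c^\infty(\mathcal X)$ and $b\in C_c^\infty(\mathbb R)$. Let $\mathcal N$ be the span of all functions $a(x)e$ and of all functions $a(x)\{b(e)-\mathbb Eb(\varepsilon)\}$ with $\mathbb Ea(X)=0$. For $h\in\mathcal N$ and $k_0,\dots,k_q\in C_c^\infty(\mathbb R\times\mathcal X)$, put $\mu(h)=\mathbb E[\dot f(X)\,\partial_yh(Z)]$ and

$$
\chi_{h,k}=h(Z)+\sum_r(\phi_r(U)-1)\Big\{(PD_rh)\frac{|Z_r|}{\nu_r}+k_r^\circ(Z)\Big\}.
$$

Call $(h,k)$ *admissible for* $u\in\mathbb R^p$ if $\mu(h)=u$ and $PD_\alpha h=PD_\alpha k_r=0$ for all $r$ and all $\alpha\in\mathcal A$. The rank condition (A4) says that admissible pairs exist for every $u$. Define the matrix $\Sigma_K$ by

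$$
(6)\qquad u^\top\Sigma_Ku=\inf\{\mathbb E\chi_{h,k}^2:(h,k)\text{ admissible for }u\}.
$$

We state the limit locally uniformly. Let $\operatorname{dist}(P',P)$ be the supremum of $|P'g-Pg|$ over locally Lipschitz $g$ with $|g|+\|\nabla g\|\le1+\|z\|$. Around the true configuration, let $\mathcal U_n(L)$ consist of all $\theta'\in\mathcal M(L)$ with

$$
\|\beta'-\beta^0\|+\operatorname{dist}(P',P)+\|P_U'-P_U\|_{TV}\le Ln^{-1/2},\qquad \|\phi'-\phi\|_\infty\le Ln^{-s}.
$$

THEOREM 1. *Under conditions* (A1)–(A5), *for every $L$ and along every sequence $\theta'\in\mathcal U_n(L)$,*

$$
\sqrt n(\hat\beta-\beta')\xrightarrow{\mathcal D}N(0,\Sigma_K),\qquad \hat\Sigma\xrightarrow{P}\Sigma_K .
$$

*Condition* (A4) *is automatic for $s>1/4$, and* (A5) *is void for $s>1/8$.*

In particular, Wald regions based on $\hat\Sigma$ have locally uniform asymptotic coverage when $\Sigma_K$ is nonsingular. The next result shows how nonlinearity can supply the rank conditions.

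PROPOSITION 2. *Assume* (A1)–(A3) *and $\varepsilon\sim N(0,\sigma^2)$ with $\sigma>0$. Suppose that, at $\beta^0$, the variables $D_1f(X),\dots,D_qf(X)$ satisfy no nontrivial polynomial relation almost surely, and that $f(X)$ is not almost surely a polynomial in them. Then* (A4) *and* (A5) *hold for every $K$.*

EXAMPLE 2.1. Cui et al. (2009) simulate from $\beta_1(1-e^{-\beta_2x})$ with $\beta_2>0$ and from $\beta_1(1+x)^{\beta_2}$ with $\beta_2<0$, using normal errors and a continuous positive predictor. Both functions are analytic on $(0,\infty)$ and have different limits at $0$ and $\infty$, whereas $xf'(x)$ tends to zero at both ends. Hence $xf'$ is not constant and $f$ is not a polynomial in $xf'$. Theorem 1 therefore applies to both models for every $s>0$.

**3. The efficiency bound.** Call $S\in L^2(P)$ a *score* of the operator $Q=\sum_{|\alpha|\le K}c_\alpha D_\alpha$ if $P(Sk)=PQk$ for all $k\in C_c^\infty(\mathbb R\times\mathcal X)$. The scores that exist form a finite-dimensional space $\mathcal S_K$, which contains the constants. Write $S_\alpha$ for the score of $D_\alpha$. Let $\kappa_r$ be the projection of $|Z_r|/\nu_r$ on $\mathcal S_K$, and put

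$$
\Gamma_{rj}=\operatorname{Cov}\{\phi_r(U),\phi_j(U)\}\ \mathbb E[\kappa_r\kappa_j],\qquad 0\le r,j\le q .
$$

Let $p_\varepsilon$ be the error density, $\ell=-p_\varepsilon'/p_\varepsilon$, and $F=(\partial_\beta f^\top,f,-D_1f,\dots,-D_qf)^\top$. The projection of a centered $g$ on the closure of $\mathcal N$ in $L^2(P)$ is

$$
\Pi g=g-\mathbb E[g|X]-\mathbb E[g|\varepsilon]+\varepsilon\,\mathbb E[g\varepsilon]/\sigma^2,\qquad \sigma^2=\mathbb E\varepsilon^2 .
$$

Let $T$ be the residual of $\Pi\{F(X,\beta^0)\ell(\varepsilon)\}$ after linear regression on $\{\Pi S_\alpha:\alpha\in\mathcal A\}$. Partition $\mathcal J=\mathbb E\,TT^\top$ after its first $p$ rows and columns, and set

$$
(7)\qquad I_K=\mathcal J_{11}-\mathcal J_{12}\Gamma(I+\mathcal J_{22}\Gamma)^{-1}\mathcal J_{21}.
$$

THEOREM 2. *Assume* (A1)–(A3), (B1) *and* (B2). *Then $I_K$ is nonsingular if and only if* (A4) *holds.*

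(i) *If $I_K$ is nonsingular, then $\Sigma_K=I_K^{-1}$. For every bounded, continuous, symmetric loss $\mathcal L\ge0$ with convex sublevel sets,*

$$
\lim_{L\to\infty}\liminf_{n\to\infty}\ \inf_{\tilde\beta}\sup_{\theta'\in\mathcal U_n(L)}\mathbb E_{\theta'}\mathcal L\{\sqrt n(\tilde\beta-\beta')\}=\mathbb E\,\mathcal L\{N(0,I_K^{-1})\},
$$

*where the infimum is over all estimators. The same holds with $\limsup$.*

(ii) *If $I_K$ is singular, then for every $C$ there is an $L$ such that*

$$
\liminf_{n\to\infty}\ \inf_{\tilde\beta}\sup_{\theta'\in\mathcal U_n(L)}\Pr{}_{\theta'}(\sqrt n\|\tilde\beta-\beta'\|>C)\ge1/3 .
$$

For $K=1$, the proof multiplies $\phi$ and the density of $U$ only by smooth functions of $\phi$. Hence $I_1^{-1}$ remains the bound under the smoothness conditions of Cui et al. (2009). For $K\ge2$, the additional perturbations are $s$-Hölder whenever $U$ has a bounded density, so the bound does not depend on allowing jumps.

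REMARK 1. Least squares after mean calibration has influence function

$$
h+\sum_r(PD_rh)(\phi_r(U)-1)Z_r/\mathbb EZ_r,\qquad h=(\mathbb E\dot f\dot f^\top)^{-1}\dot f\varepsilon .
$$

The expansion printed in Cui et al. (2009) has a further term with factor $1/2$. It comes from halving the Hájek projection in their equation (27), and it cancels when the full projection is used. Our proofs use neither formula. Efficiency requires an optimal $h$ and the replacement of $Z_r/\mathbb EZ_r$ by its projection $\kappa_r$.

REMARK 2. For $K=1$, $\mathcal J=\mathbb E\ell^2\operatorname{Cov}(F)+\mathbb EF\,\mathbb EF^\top/\sigma^2$. In the linear model, Woodbury's identity then gives the bound

$$
(\mathcal J_{11}^{-1})_{jj}+\beta_j^2(\Gamma_{00}-2\Gamma_{0j}+\Gamma_{jj})
$$

for the $j$th slope. The first term is the bound for undistorted data.

EXAMPLE 3.1. Let $q=0$ and $f=\beta$, and let $\log Y$ be normal with variance $\varsigma^2$. Then $\mathcal S_K$ consists of the polynomials of degree at most $K$ in $\log Y$, and (A4) and (A5) hold. The Hermite expansion of $Y/\beta$ gives

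$$
\Sigma_K=\sigma^2+\beta^2\operatorname{Var}\{\psi(U)\}\sum_{j=0}^K\frac{\varsigma^{2j}}{j!}.
$$

If $\psi(U)$ is not constant, the optimal variance jumps at each of $s=1/4,1/6,1/8,\dots$. Mean calibration has the variance obtained as $K\to\infty$, so it is inefficient for every $s$.

**4. The minimax rate.** Condition (A4) can fail in simple models.

EXAMPLE 4.1. Let $f(x,\beta)=g(\beta_1x_1+\beta_2x_2)$, where $g'>0$ and all derivatives of $g$ are bounded. This includes the linear model. Take $\beta^0=(1,0)$ and $X=(R,RG)$, where $R$ is half-normal, $G$ is standard exponential and $\varepsilon$ is standard normal, all independent. The identity $\mathbb E[Gk'(G)]=\mathbb E[(G-1)k(G)]$ gives $PD_1D_2h=\mu_1(h)-\mu_2(h)$ on $\mathcal N$. Thus (A4) fails whenever $s\le1/4$.

In such cases we learn the correction $c$ from close pairs, in the manner of Kotlarski (1967). Let $U\in[0,1]$ and

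$$
r_n=n^{-\min\{1/2,\,4s/(4s+1)\}},\qquad g_\alpha(z)=|z|^{\alpha/K},\qquad m_\alpha=Pg_\alpha\quad(|\alpha|\le K).
$$

For $s\le1/4$, cut $[0,1]$ into $N_1=\lceil n^{2/(4s+1)}\rceil$ equal intervals. Within each interval, form as many disjoint pairs $\{i,j\}$ as possible, in index order. Let $\hat\Xi(\alpha,\alpha')$ be the average of $g_\alpha(\widetilde Z_i)g_{\alpha'}(\widetilde Z_j)$ over the pairs, each taken in both orders. With unit multi-indices $\mathbf e_r$ and the convention $0/0=0$, define

$$
\hat u_0=1,\qquad \hat u_{\alpha+\mathbf e_r}=\hat u_\alpha\frac{\hat\Xi(\alpha+\mathbf e_r,0)}{\hat\Xi(\alpha,\mathbf e_r)},\qquad \hat m_\alpha=\hat u_\alpha\prod_r\Big(\frac{\hat\nu_r}{\hat u_{K\mathbf e_r}}\Big)^{\alpha_r/K},
$$

using one fixed predecessor for each multi-index. Let $(\check\beta,\check c)$ minimize

$$
(8)\qquad \|\hat P(1+Q_c)H^1_\beta\|+\sum_{|\alpha|\le K}|\hat P(1+Q_c)g_\alpha-\hat m_\alpha|
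$$

over $\Theta\times\mathcal B_n$. For $s>1/4$, omit the sum.

Let $\mathcal W(L,\varrho)$ be the fixed class of all $\theta'\in\mathcal M(L)$ such that:

* $U\in[0,1]$, and $\phi'$ is $s$-Hölder with constant $L$;
* $\|\beta'-\beta^0\|+\operatorname{dist}(P',P)\le\varrho$;
* each $P'g_\alpha$ is either zero or at least $1/L$.

THEOREM 3. (i) *Under* (A1)–(A3), *there is $\varrho>0$ such that, for every $L$, $\check\beta-\beta'=O_P(r_n)$ uniformly over $\mathcal W(L,\varrho)$.*

(ii) *In Example 4.1, for every $\varrho>0$ and all large $L$, there is $c>0$ such that*

$$
\liminf_{n\to\infty}\ \inf_{\tilde\beta}\sup_{\theta'\in\mathcal W(L,\varrho)}\Pr{}_{\theta'}(\|\tilde\beta-\beta'\|\ge cr_n)\ge1/3 .
$$

**5. Concluding remarks.** Our conditions on the distortions and on $U$ are much weaker than those of Cui et al. (2009), and the upper bounds need no bounds on the derivatives of $f$. In exchange, we use more derivatives of $f$ and fourth moments of $Z$. The estimators require a known lower bound on $s$, and we have not studied their finite sample behavior.

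Three questions remain open. For $s\le1/4$, the optimality of $\Sigma_K$ is proved under (B2), which excludes predictor densities with jumps away from zero. For $s\le1/8$, Theorem 2 does not need (A5), but our proof that the single estimator $\hat\beta$ attains the bound does. Finally, Theorem 3 gives the worst-case rate, and a particular model that violates (A4) may admit a faster one.

## APPENDIX

We use the following conditions on the true configuration.

(A1) $\Theta$ is compact and convex, with $\beta^0$ in its interior. The predictor takes values in $\mathcal X$, a product of copies of $\mathbb R$ and $(0,\infty)$. The derivatives $\partial_\beta^i\partial_x^\alpha f$ are continuous on $\mathcal X\times\Theta$ for $i\le2$ and $|\alpha|\le M+K+2$.

(A2) The configuration belongs to $\mathcal M(L)$ for some $L$.

(A3) $\Pr\{f(X,\beta)\ne f(X,\beta^0)\}>0$ for $\beta\ne\beta^0$, and $\Pr\{t^\top\dot f(X)\ne0\}>0$ for $t\ne0$.

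(A4) If $t^\top\mu(h)=PQ_dh$ for all $h\in\mathcal N$, then $t=0$.

(A5) If $K\ge4$ and $PQ_dh=0$ for all $h\in\mathcal N$, then $PQ_d(ab)\,PQ_da'=PQ_d(a'b)\,PQ_da$ for all smooth compactly supported $a(x)$, $a'(x)$ and $b(e)$.

(B1) $p_\varepsilon$ is absolutely continuous and $\mathbb E\ell^2(\varepsilon)<\infty$. Also $\mathbb E\sup\|F(tX,\beta)\|^4<\infty$, where the supremum is over a neighborhood of $(t,\beta)=((1,\dots,1),\beta^0)$.

(B2) If $K\ge2$, the score $S_\alpha$ exists for every $|\alpha|\le K$.

Condition (A5) holds in particular when its hypothesis forces $d=0$. Conditions (B1) and (B2) are used only in Theorem 2.

Below, $C$ and $\gamma>0$ may change from line to line. Put $b_n=n/N$. The cell probabilities have beta distributions, so Chernoff bounds give $b_n/4\le n_B\le4b_n$ for all cells with probability tending to one. We condition on the set-aside data and on the cell labels, within this event. Cells are then independent, and the observations in a cell are i.i.d., with expectation denoted by $\mathbb E_B$. Write $\bar\phi_B=\mathbb E_B\phi(U)$, $A_B=\nu\bar\phi_B=\mathbb E_B|\widetilde Z|$ and $\mathcal R=[1/(2L^2),2L^2]^{q+1}$.

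LEMMA A.1. *Suppose that $\|\partial_A^j\Psi(A,\tilde z)\|\le1+\|\tilde z\|$ for $A\in\mathcal R$ and $j\le M$. Then, with $B$ denoting the cell of each observation,*

$$
\mathbb T(\Psi)=\mathbb P_n\big\{\Psi(A_B,\widetilde Z)+\mathbb E_B[\partial_A\Psi(A_B,\widetilde Z)](|\widetilde Z|-A_B)\big\}+O_P(n^{-1/2-\gamma}).
$$

*The supremum of $\|\mathbb T(\Psi)\|$ over all such $\Psi$ is $O_P(1)$.*

PROOF. If a median of $2M-1$ means deviates by more than $x$, then at least $M$ of the means do. Chebyshev's inequality gives $\Pr(\|\hat A_0-A_B\|>x)\le C(b_nx^2)^{-M}$. There are $n$ medians in all, and $nb_n^{-M}\to0$. We may therefore replace each median by its projection on $\mathcal R$. After this replacement, $\mathbb E\|\hat A_0-A_B\|^j\le Cb_n^{-j/2}$ for $j<2M$. This covers $j=4$ and $j=M$, since $\rho<1/2$ forces $M\ge3$.

Given $\hat A_0$ and $\widetilde Z_i$, the mean of (2) is the Taylor polynomial of $\Psi$ about $\hat A_0$, evaluated at $A_B$. Its bias for $\mathbb E_B\Psi(A_B,\widetilde Z)$ is thus $O(b_n^{-M/2})$.

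Subtract $\Psi(A_B,\widetilde Z_i)+\partial_A\Psi(A_B,\widetilde Z_i)(\hat A_1-A_B)$ from (2). Each remaining term is bounded by a product containing at least two of the errors $\hat A_j-A_B$. Only the bounded error with $j=0$ can be repeated, and distinct groups are independent. The remainder therefore has second moment $O(b_n^{-2})$. Replacing the group average of $\partial_A\Psi(A_B,\widetilde Z_i)$ by its mean adds an error of the same order.

Averaging over cyclic shifts turns group means into cell means. Since cells are independent, the total remainder has mean $O(b_n^{-M/2})$ and variance $O(N^{-1}b_n^{-2})=O\{(nb_n)^{-1}\}$. As $M\rho>1$, the expansion follows.

Finally, (2) is bounded by $C(1+\|\widetilde Z_i\|)\prod_{j\ge1}(1+\|\hat A_j\|)$. This bound does not involve $\Psi$ and has bounded mean. □

PROOF OF PROPOSITION 1. Let $o_B$ be the oscillation of $\phi$ on $B$. Then $\sum_Bo_B^{1/s}\le L^{1/s}$. Since $K+1\le1/s$, Jensen's inequality gives

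$$
(9)\qquad \sum_B(n_B/n)\,o_B^{\,j}\le CN^{-sj},\qquad j\le K+1 .
$$

Put $\delta=\phi(U)/\bar\phi_B-1$, so that $\mathbb E_B\delta=0$ and $\|\delta\|\le Co_B$. Define

$$
v_\alpha=\sum_B\frac{n_B}{n}\frac{\mathbb E_B\delta^\alpha}{\alpha!},\qquad v^r_\alpha=\sum_B\frac{n_B}{n}(\bar\phi_{B,r}-1)\frac{\mathbb E_B\delta^\alpha}{\alpha!}.
$$

First apply Lemma A.1 with $\nu$ in place of $\hat\nu$. For $\hat Ph$ and $\hat C_rh$, the summands in the lemma differ by at most $Co_B(1+\|Z\|)$ from

$$
Ph+h^\circ(Z)\qquad\text{and}\qquad(\phi_r(U)-1)h^\circ(Z)+(Ph)(|\widetilde Z_r|/\nu_r-1),
$$

respectively. The conditional means of the two differences are $\mathbb E_Bh((1+\delta)Z)-Ph$ and $\bar\phi_{B,r}-1$ times this quantity. By Taylor's formula, independence and (9), they average to $PQ_vh$ and $PQ_{v^r}h$, with error $O(N^{-s(K+1)})=O(n^{-1/2-\gamma})$. The centered differences average to $O_P(n^{-1/2}N^{-s})$.

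Now expand in $\hat\nu-\nu=O_P(n^{-1/2})$. The quadratic remainder is $O_P(1/n)$ by the last assertion of Lemma A.1. By the lemma and (9), the linear coefficients are $\mathbb E\,\partial_\nu\Psi(A,\widetilde Z)|_{A=\nu\phi(U)}+O_P(n^{-\gamma})$. Estimating $\nu$ therefore adds $\sum_r(PD_rh)(\hat\nu_r/\nu_r-1)$ to the first statistic and $-(Ph)(\hat\nu_r/\nu_r-1)$ to the second. This gives (3) and (4). The uniform bound comes from the lemma. □

LEMMA A.2. *There are random affine maps $d(c)$ and $d^r(c)$, of size $O_P(\epsilon_n^2)$ on $\mathcal B_n$, each of which has a zero in $\mathcal B_n$ with probability tending to one. If $\|h\|_{M+K+2}$ is bounded, then, uniformly in $c\in\mathcal B_n$, the statistics $\hat P(1+Q_c)h$ and $\hat C_rh+\hat PQ_ch$ satisfy* (3) *and* (4) *with $d(c)$ and $d^r(c)$ in place of $v$ and $v^r$.*

PROOF. Applying (3) to each $D_\alpha h$ gives $\hat PQ_ch=P(1+Q_v)Q_ch+O_P(n^{-1/2-\gamma})$. The product $D_\alpha D_{\alpha'}$ is a combination of operators $D_{\alpha''}$ with $\max(|\alpha|,|\alpha'|)\le|\alpha''|\le|\alpha|+|\alpha'|$. Hence the terms of $Q_vQ_c$ with $|\alpha|+|\alpha'|\le K$ form an operator $Q_{v*c}$, where $v*c$ is bilinear. The other terms contribute $O_P(\epsilon_n^{K+1})=O_P(n^{-1/2-\gamma})$.

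Take $d(c)=v+c+v*c$ and $d^r(c)=v^r+c+v*c$. In the norm $|c|_n=\max_\alpha|c_\alpha|\epsilon_n^{-|\alpha|}$ we have $|v*c|_n\le C|v|_n|c|_n$, while $|v|_n$ and $|v^r|_n$ are $o_P(1)$. The contraction principle gives the zeros. □

PROOF OF THEOREM 1. Primes denote quantities under $\theta'$.

STEP 1. *The span of the equations.* The coordinates of $\mathrm d\Phi\,H$ are $a_je$ and $(a_jPa_l-a_lPa_j)(b_k-Pb_k)$. Hence each coordinate of $(\xi,J)$ has the form

$$
\Big(\chi_{h,k},\ \ \Delta\mapsto-t^\top\mu(h)+PQ_dh+\sum_rPQ_{d^r}k_r\Big).
$$

By the choice of $a_j$ and $b_k$, their span is dense among all such pairs. The second component is finite-dimensional, so approximating elements can be adjusted to match it exactly. It follows that

$$
(10)\qquad u^\top\Sigma_Ku=\inf\{\mathbb E(W\xi)^2:\ W\in\ell^2,\ WJ=-u^\top\mathsf E\}.
$$

By (A4), $t=0$ on $\ker J$. For $K=1$, (A4) follows from (A3) on taking $h=ae$. The kernel is a product of subspaces, one for each block of $\Delta$. Let $\Delta^\perp$ be the component of $\Delta$ orthogonal to $\ker J$.

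STEP 2. *Expansion of $G_n$.* To $\vartheta$ associate $\Delta=(\beta-\beta',d(c),d^0(c^0),\dots,d^q(c^q))$. Use Lemma A.2 for $H_{\beta'}$ and its $\beta$-derivative, and the uniform bound of Proposition 1 for the second derivative. Integrals of these functions and of their $D_\alpha$-derivatives under $\theta'$ are within $O(n^{-1/2})$ of those at the true configuration. Thus, uniformly in $\vartheta$,

$$
\hat P(1+Q_c)H_\beta=P'H_{\beta'}+e_n+P\dot H\,t+PQ_dH+O_P(n^{-1/2-\gamma}+n^{-\gamma}\|t\|+\|t\|^2),
$$

where $e_n=O_P(n^{-1/2})$ is the centered sample average in (3).

Both $\Phi(\mathbf m)$ and $\mathrm d\Phi_{\mathbf m}\mathbf m$ vanish at $\mathbf m=P'H_{\beta'}$. When $\Phi$ is applied to the last display, the only quadratic term not absorbed in the remainder is $\Phi_2(PQ_dH)$, where $\Phi_2$ is the quadratic part of $\Phi$. If $K\le3$, this term is $O_P(\epsilon_n^4)=O_P(n^{-1/2-\gamma})$. If $K\ge4$, it vanishes on $\ker J$ by (A5), and so it is $O(\|d\|\,\|\Delta^\perp\|)$. Including the components that involve $\bar H$, we obtain

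$$
(11)\qquad G_n(\vartheta)=\mathbb P_n\xi'+J\Delta^\perp+O_P(n^{-1/2-\gamma}+n^{-\gamma}\|\Delta^\perp\|+\|\Delta^\perp\|^2).
$$

STEP 3. *The preliminary estimator.* By Lemma A.2, with probability tending to one some $\vartheta$ has $\Delta=0$. Hence $\|G_n(\bar\vartheta)\|=O_P(n^{-1/2})$. The component $\hat P(1+Q_c)H^1_\beta$ converges to $PH^1_\beta$ for each $\beta$, and it is Lipschitz in $\beta$ with an $O_P(1)$ constant. The convergence is therefore uniform. By (A3), $PH^1_\beta$ vanishes only at $\beta^0$, so $\bar\beta$ is consistent. Now (11) gives $\bar\Delta^\perp=O_P(n^{-1/2})$, where $\bar\Delta$ corresponds to $\bar\vartheta$.

STEP 4. *The weights.* Define $W_n$ as in (5), with $J$ and $\Omega$ in place of their estimates. The row $u^\top W_n$ minimizes

$$
\mathbb E(W\xi)^2+\|W\|^2/\log n+\|WJ+u^\top\mathsf E\|^2\log n .
$$

By (10), the limit superior of the minimum is at most $u^\top\Sigma_Ku$. Hence $\|W_n\|^2=O(\log n)$ and $W_nJ+\mathsf E\to0$. A correction of vanishing norm makes $W_nJ=-\mathsf E$ exact. A second use of (10) then gives $W_n\Omega W_n^*\to\Sigma_K$.

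Proposition 1 and Step 3 show that $\hat J$ and the coefficients of $\hat\xi$ have errors $O_P(n^{-\gamma})$. The median bound in Lemma A.1 and (9) give $\mathbb P_n\|\hat\phi_i-\phi'(U_i)\|^4=O_P(n^{-\gamma})$. By Cauchy–Schwarz and the fourth moment bound, $\mathbb P_n\|\hat\xi-\xi'\|^2=O_P(n^{-\gamma})$ and $\|\hat\Omega-\Omega'\|=O_P(n^{-\gamma})$.

The operator $\Omega'$ is built from $\operatorname{Cov}\phi'(U)$ and from integrals of functions $g$ with $\|g\|+\|\nabla g\|\le C(1+\|z\|)^2$. Cutting these functions off at $\|z\|=n^{1/6}$ gives $\|\Omega'-\Omega\|=O(n^{-\gamma})$. The inverse in (5) has norm at most $\log^2n$, so $\|\hat W-W_n\|=O_P(n^{-\gamma})$.

It follows that $\hat\Sigma\to\Sigma_K$. Moreover, by (11),

$$
\hat\beta-\beta'=W_n\mathbb P_n\xi'+(\mathsf E+W_nJ)\bar\Delta^\perp+o_P(n^{-1/2})=W_n\mathbb P_n\xi'+o_P(n^{-1/2}).
$$

Since $\mathbb E'\|W_n\xi'\|^4=O(\log^2n)$, Lyapunov's theorem completes the proof. □

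PROOF OF PROPOSITION 2. Suppose that $t^\top\mu(h)=PQ_dh$ on $\mathcal N$. By (A3), it suffices to show that $d=0$. By truncation, the identity extends to

$$
h=a(x)\{\exp(\omega e-\sigma^2\omega^2/2)-1\},\qquad \mathbb Ea(X)=0 .
$$

Its left side is linear in $\omega$. Write $\alpha=(j,\alpha')$, where $j$ is the order in $y$. The exponential factor shifts the mean of $\varepsilon$ to $\sigma^2\omega$. Hence $PD_\alpha h$ is a polynomial in $\omega$ of degree at most $2j+|\alpha'|$. The coefficient of that degree is $\sigma^{2j}\mathbb E[a\,(-Df)^{\alpha'}]$, where $Df=(D_1f,\dots,D_qf)$.

Suppose $d\ne0$, and let $w\ge2$ be the largest value of $2j+|\alpha'|$ with $d_\alpha\ne0$. The coefficient of $\omega^w$ vanishes for every centered $a$. Therefore $\sum_{2j+|\alpha'|=w}d_\alpha\sigma^{2j}(-Df)^{\alpha'}$ is almost surely constant. By hypothesis, only $\alpha=(j,0)$ occurs in this sum, so $w=2j\ge4$. The coefficient of $\omega^{w-1}$ now shows that $jd_{(j,0)}\sigma^{2j-2}f(X)$ plus a polynomial in $Df(X)$ is almost surely constant. This is a contradiction. □

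LEMMA A.3. *If $S$ is a score of $\sum_j\omega_jD_j$, then the law $P_t$ of $e^{t\omega}Z$ is differentiable in quadratic mean at $t=0$ with score $S$. Moreover, $\|\sqrt{dP_t}-\sqrt{dP}\|_{L^2}\le|t|\,\|S\|_{L^2}/2$.*

PROOF. Let $\dot P_t$ be the image of $S\,dP$ under $z\mapsto e^{t\omega}z$. Integrating test functions gives $P_t-P=\int_0^t\dot P_u\,du$. The family is thus continuous in total variation and is dominated by $\int P_ue^{-|u|}du$. Its densities can be chosen absolutely continuous in $t$, with $\int\dot p_t^2/p_t=PS^2$.

Differentiate $\sqrt{p_t+c}$, apply Minkowski's inequality and let $c\downarrow0$. This shows that $t\mapsto\sqrt{p_t}$ is Lipschitz in $L^2$ with the stated constant. A Lipschitz curve in a Hilbert space is differentiable almost everywhere. The scalings act unitarily on square roots of measures, so this curve is differentiable at every $t$. Test functions identify the score. □

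PROOF OF THEOREM 2.

STEP 1. *The efficient score.* Cutoffs at zero and at infinity can be chosen with uniformly bounded $D_\alpha$-derivatives. After mollification, dominated convergence therefore extends the score identities to $1$, $|z_r|$ and $\mathcal N$. Consequently, $\mathcal S_K$ is orthogonal to

$$
\{k^\circ:\ k\in C_c^\infty,\ PD_\alpha k=0\text{ for }\alpha\in\mathcal A\}.
$$

Conversely, if $S$ is orthogonal to this set, then $k\mapsto P(Sk^\circ)$ is a combination of the functionals $PD_\alpha k$, and so $S\in\mathcal S_K$. The closure of the set is thus $\mathcal S_K^\perp$. Also, integration by parts in $e$ gives

$$
(\mu(h),PD_0h,\dots,PD_qh)=\mathbb E[hF\ell],\qquad h\in\mathcal N .
$$

For $t\in\mathbb R^p$, put $\zeta=-(I+\mathcal J_{22}\Gamma)^{-1}\mathcal J_{21}t$ and $\eta=\Gamma\zeta$. The inverse exists because $\mathcal J_{22}$ and $\Gamma$ are positive semidefinite. Define

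$$
h_t=T^\top(t,\eta),\qquad g_t=h_t-\sum_r\zeta_r(\phi_r(U)-1)\kappa_r .
$$

Then $\mathbb E[h_tF\ell]=(I_Kt,-\zeta)$, and $\mathbb E[h_tS_\alpha]=0$ for $\alpha\in\mathcal A$. Using the independence of $U$ and $Z$, we get

$$
(12)\qquad \mathbb Eg_t^2=t^\top I_Kt,\qquad \mathbb E[\chi_{h,k}\,g_t]=u^\top t\quad\text{whenever }(h,k)\text{ is admissible for }u .
$$

Approximate $h_t$ by elements of $\mathcal N$ having the same inner products with $F\ell$ and with the $S_\alpha$. Since $\kappa_r-|Z_r|/\nu_r\in\mathcal S_K^\perp$, it follows that $g_t$ is an $L^2$ limit of functions $\chi_{h,k}$ admissible for $I_Kt$. If $I_K$ is nonsingular, this proves (A4), and (12) with Cauchy–Schwarz gives $\Sigma_K=I_K^{-1}$. Conversely, (A4) and (12) force $g_t\ne0$ for $t\ne0$.

STEP 2. *The upper bound.* Take a vector of pairs $(h,k)$, admissible for the $p$ unit vectors, and put $\tilde\beta=\beta^0+\hat Ph+\sum_r\hat C_rk_r$. On $\mathcal U_n(L)$, $P'D_\alpha h$ and $P'D_\alpha k_r$ are $O(n^{-1/2})$ for $\alpha\in\mathcal A$. The bias terms in (3) and (4) are therefore $o_P(n^{-1/2})$.

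If $e$ is evaluated at $\beta'$, each term of $P'h$ either vanishes or factors as $O(n^{-1/2})\cdot o(1)$. Expanding in $\beta$ gives $P'h=\beta'-\beta^0+o(n^{-1/2})$. Hence $\sqrt n(\tilde\beta-\beta')$ is asymptotically normal with covariance $\mathbb E\chi_{h,k}\chi_{h,k}^\top$. By Step 1, this covariance can be made arbitrarily close to $I_K^{-1}$.

STEP 3. *Perturbed configurations.* Let $\tau=n^{-1/2}$, and let $t$ range over a fixed finite set. The function $\kappa_r$ is the score of an operator $1+\sum_j\omega_{rj}D_j+Q_c$. Testing against $|z_j|/\nu_j$ shows that $\mathbb E\kappa_r\kappa_j=1+\omega_{rj}$. Put $\omega_j(u)=-\sum_r\zeta_r(\phi_r(u)-1)\omega_{rj}$, and let $S^u$ be the score of $\sum_j\omega_j(u)D_j$. Then

$$
g_t=-\zeta^\top(\phi(U)-1)+g^1+g^2,
$$

$$
g^1=F^\top(t,\eta)\,\ell+a(X)+b(\varepsilon)+S^U(Z),\qquad g^2=\sum_{\alpha\in\mathcal A}q_\alpha(U)S_\alpha(Z).
$$

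Here $a$ and $b$ are square integrable, $\mathbb Ea=\mathbb Eb=\mathbb E\varepsilon b=0$, and each $q_\alpha$ is affine in $\phi$.

We generate $g^2$ by a random distortion, which is omitted when $K=1$. Fix a large integer $l$ and cut the line into $ln$ intervals $B$ of equal $P_U$-probability. On each interval, let $w$ be a trapezoid in the distribution function of $U$. It vanishes at the ends and equals one except on a fraction $1/l$ of the interval.

Let $\pi$ be the uniform density on $[-\epsilon,\epsilon]^{q+1}$, where $\epsilon=\Lambda n^{-1/(2K)}$. Rescale a fixed smooth density, supported inside $(-1,1)^{q+1}$, to obtain a density $\varpi$ with $\varpi\le2\pi$ and $\|\varpi/\pi-1\|_{L^2(\pi)}\le1/l$. Choose points $u_B\in B$, and draw independent vectors $\delta_B$ with densities

$$
(1+\tau q_B)\pi,\qquad q_B=\sum_{\alpha\in\mathcal A}q_\alpha(u_B)(-\partial)^\alpha\varpi/\pi .
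$$

We have $|\tau q_B|\le C_l\Lambda^{-K}$, and we choose $\Lambda$ so that this is at most $1/l$. Since $|\alpha|\ge2$, these densities integrate to one and have mean zero.

Set $\beta'=\beta^0+\tau t$ and $dP_U'=\{1-\tau\zeta^\top(\phi-1)\}dP_U$. For $u\in B$, put

$$
\phi'(u)=e^{\tau\eta_n}\phi(u)e^{\tau\omega(u)}\{1+w(u)\delta_B\},
$$

where $\eta_n$ is determined by $\mathbb E'\phi'(U)=1$. Expanding this constraint gives

$$
e^{-\tau\eta_{n,j}}=1-\tau\sum_r\zeta_r\operatorname{Cov}(\phi_r,\phi_j)(1+\omega_{rj})+O(\tau^2)+O_P(\epsilon\tau).
$$

Thus $\eta_n\to\eta$ in prior probability.

Choose $a_n\to a$ and $b_n\to b$ in $L^2$, bounded by $n^{1/4}$ and satisfying the same three constraints. Let $X^\dagger$ and $\varepsilon^\dagger$ be independent, with laws $(1+\tau a_n)P_X$ and $(1+\tau b_n)P_\varepsilon$. Put $(\varepsilon',X')=e^{-\tau\eta_n}(\varepsilon^\dagger,X^\dagger)$, and define $Z'$ by (1).

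By (B1) and Cauchy–Schwarz, $\operatorname{dist}(P',P)=O(\tau)$ and the fourth moments are bounded. As a function of the distribution function of $U$, $w\delta_B$ has $s$-Hölder constant at most $C\epsilon(l^2n)^s$. This is bounded because $s\le1/(2K)$. Hence, for some $L$, the configuration lies in $\mathcal U_n(L)$ with prior probability tending to one.

The observations are $U$ and $\phi(U)\{1+w(U)\delta_B\}V$, where

$$
V=e^{\tau\omega(U)}\big(e^{\tau\eta_{n,0}}f(X',\beta')+\varepsilon^\dagger,\ X^\dagger\big).
$$

The law of $V$ arises from $P$ by two tilts, a shift of the response and a scaling. Each is differentiable in quadratic mean, by (B1), Lemma A.3 and dominated convergence. Their scores add, because the shifts and scalings act unitarily and strongly continuously on functions of the form $g\sqrt{dP}$. So the conditional score is $g^1$ whenever $\eta_n\to\eta$.

Choose conditionally centered $g_n^1$ and $g_n^2$, bounded by $n^{1/4}$, that converge to $g^1$ and $g^2$ in $L^2(P)$ uniformly in $u$. This is possible because $g^1(u,\cdot)$ and $g^2(u,\cdot)$ range over bounded finite-dimensional sets. At a total variation cost of $o(1)$ for the whole sample, we may take $V$ given $U$ to have law $(1+\tau g_n^1)P$, independently of the $\delta_B$.

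STEP 4. *Comparison with a regular experiment.* In the comparison experiment, $U$ has law $P_U'$, $V$ given $U$ has law $(1+\tau g_n^1+\tau g_n^2)P$, and every $\delta_B$ has density $\pi$. Given the $U_i$, different intervals are independent in both experiments. We bound the squared Hellinger distance one interval at a time. Integration by parts gives, for test functions $k$,

$$
(13)\qquad \int\mathbb Ek((1+\delta)Z)\,(-\partial)^\alpha\varpi(\delta)\,d\delta=\int(1+\delta)^{-\alpha}\,\mathbb E[S_\alpha(Z)k((1+\delta)Z)]\,\varpi(\delta)\,d\delta .
$$

Suppose that $B$ contains exactly one observation, at a point $u$ with $w(u)=1$. The law of $(1+\delta_B)V$ is the image of the measure $(1+\tau q_B)(1+\tau g_n^1)\,\pi\otimes P$. By (13), the image is unchanged if the single term $\tau q_B$ is replaced by

$$
\tau(\varpi/\pi)\sum_\alpha q_\alpha(u_B)(1+\delta)^{-\alpha}S_\alpha .
$$

The cross term is at most $\tau|g_n^1|/l$, and the comparison density is at least $1/2$. By Jensen's inequality, the $\chi^2$ distance between the two images is at most

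$$
C\tau^2\{l^{-2}+\|\phi(u)-\phi(u_B)\|^2+o(1)\}.
$$

Next consider any other interval, containing $j\ge1$ observations. Removing the tilt of $V$ costs $Cj\tau^2$ in squared Hellinger distance in either experiment. It remains to change the law of $\delta_B$. Apply the calculation in (13) to a product of $j$ test functions. Leibniz's rule gives at most $Cj^K$ terms. Each is a product of at most $K$ scores of independent variables, with a bounded coefficient. The cost is therefore at most $Cj^{2K}\tau^2$.

An observation has $w\ne1$ with probability at most $2/l$. The number of its companions is stochastically dominated by a binomial variable with mean $2/l$. So the expected sum of $j^{2K}$ over these other intervals is at most $Cn/l$. Also $\mathbb E'\|\phi(U)-\phi(u_B)\|^2\to0$, as in (9). Summing over intervals, the total variation distance between the experiments is at most $Cl^{-1/2}+o(1)$, with $C$ independent of $l$.

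STEP 5. *The lower bounds.* The comparison experiment is a randomization, not depending on $t$, of an i.i.d. sample of $(U,V)$ with score $g_t$. By (12), this sample is locally asymptotically normal with information $I_K$. The Hájek–Le Cam theorem [Le Cam and Yang (2000), Chapter 6] states that, over a finite set of $t$, the limit inferior of the minimax risk is at least the minimax risk in the Gaussian shift experiment, also for randomized estimators. It also states that the supremum of the Gaussian risks over finite sets is $\mathbb E\mathcal L\{N(0,I_K^{-1})\}$.

The loss is bounded, so Step 4 transfers this bound to our priors. Letting $l$ grow, and then enlarging the finite set, proves (i).

If $I_K$ is singular, choose $t$ with $I_Kt=0$ and $\|t\|=3C$. Then $g_t=0$. For large $l$, the mixtures for $0$ and $t$ are therefore asymptotically within $1/4$ in total variation, while their parameters differ by $3C/\sqrt n$. The two-point testing bound gives (ii). □

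PROOF OF THEOREM 3.

PROOF OF (i). Moments refer to $\theta'$. Suppose first that $s\le1/4$. If an interval has expected count $x$, its number of pairs has mean of order $x^2/(1+x)$ and variance at most of that order. The function $x^2/(1+x)$ is convex, and increasing functions of distinct multinomial counts are negatively correlated. Since $N_1\ge n$, Jensen's and Chebyshev's inequalities show that there are at least $cn^2/N_1\asymp r_n^{-2}$ pairs with probability tending to one. This holds for every law of $U$.

Given the $U_i$, the pairs are independent. Write $\phi_i^{(\alpha)}=\phi'(U_i)^{\alpha/K}$. Then

$$
\hat\Xi(\alpha,\alpha')=m_\alpha m_{\alpha'}\,\operatorname{avg}\tfrac12\big(\phi_i^{(\alpha)}\phi_j^{(\alpha')}+\phi_j^{(\alpha)}\phi_i^{(\alpha')}\big)+O_P(r_n).
$$

The averages for $(\alpha+\alpha',0)$ and for $(\alpha,\alpha')$ are bounded away from zero. They differ by

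$$
\operatorname{avg}\tfrac12\big(\phi_i^{(\alpha)}-\phi_j^{(\alpha)}\big)\big(\phi_i^{(\alpha')}-\phi_j^{(\alpha')}\big)=O(N_1^{-2s})=O(r_n).
$$

By induction, $\hat u_\alpha=m_\alpha/\prod_rm_{\mathbf e_r}^{\alpha_r}+O_P(r_n)$ when $m_\alpha>0$. When $m_\alpha=0$, $\hat u_\alpha=0$ almost surely. As $m_{K\mathbf e_r}=\nu_r$, we obtain $\hat m_\alpha-m_\alpha=O_P(r_n)$.

By Lemma A.2, the minimum of (8) is $O_P(r_n)$. Put $d=d(\check c)$, and let

$$
\mathsf d(x)=\sum_{\alpha\in\mathcal A}d_\alpha\prod_rx_r(x_r-1)\cdots(x_r-\alpha_r+1).
$$

Since $Q_dg_\alpha=\mathsf d(\alpha/K)g_\alpha$, Lemma A.2 gives $m_\alpha\mathsf d(\alpha/K)=O_P(r_n)$ for all $|\alpha|\le K$.

Fix $\alpha\in\mathcal A$. If $m_\alpha=0$, then $Z^\alpha=0$ almost surely, and $P'D_\alpha H^1_{\beta'}=0$. Otherwise, $m_{\alpha'}\ge1/L$ for every $\alpha'$ supported within the support of $\alpha$. A polynomial of degree at most $K$ in these coordinates is determined by its values at the points $\alpha'/K$, $|\alpha'|\le K$. Hence $d_\alpha=O_P(r_n)$. It follows that $P'Q_dH^1_{\beta'}=O_P(r_n)$. For $s>1/4$ this term is absent.

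By (A3), $P\dot H^1$ is injective and $PH^1_\beta$ vanishes only at $\beta^0$. Also $P'H^1_{\beta'}=0$. For small $\varrho$, continuity therefore gives $\|P'H^1_\beta\|\ge c\|\beta-\beta'\|$ on $\Theta$, uniformly over the class. Consistency of $\check\beta$ follows as in Step 3 of the proof of Theorem 1. Expanding the first term of (8) about $\beta'$ now gives

$$
\{P'\partial_\beta H^1_{\beta'}+o_P(1)\}(\check\beta-\beta')=O_P(r_n),
$$

which proves (i).

PROOF OF (ii). For $s>1/4$, use two parameter values at distance $cn^{-1/2}$, with $\phi\equiv1$. Now let $s\le1/4$, and put $k=\lceil C_0N_1^{2s}\rceil$, where $C_0$ is large.

STEP 1. *Two indistinguishable marginal laws.* Let $\mathsf G_j$ denote a gamma variable with shape $j$, and let $\mathsf B\sim\operatorname{Beta}(1,k-1)$. All variables below are independent. Hypothesis 0 is Example 4.1. Under hypothesis 1, take

$$
X=R\Big(\frac{k(1-\mathsf B)}{k-1},\ k\mathsf B\Big),\qquad \beta=\Big(1-\frac1k,\ \frac1k\Big).
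$$

Under both hypotheses $Y=g(R)+\varepsilon$, with $\varepsilon$ independent of $X$. As $k\to\infty$, the second law of $Z$ converges weakly to the first, and its moments stay bounded. It therefore converges in $\operatorname{dist}$.

Let $p_t^0$ be the law of $(Y,tX_1,X_2)$ under hypothesis 0, and $p_t^1$ the law of $(Y,tX_1,tX_2)$ under hypothesis 1. Let $\pi_0$ and $\pi_1$ be the laws of $\mathsf G_{k-1}/(k-1)$ and $\mathsf G_k/k$. The beta–gamma identity $\mathsf G_k(1-\mathsf B,\mathsf B)\overset{\mathcal D}=(\mathsf G_{k-1},G)$ gives

$$
(14)\qquad \int p_t^0\,d\pi_0(t)=\int p_t^1\,d\pi_1(t).
$$

STEP 2. *Bounded multipliers.* For $x_1>0$, the density of $(Y,tR)$ is proportional to

$$
t^{-1}\exp\big[-x_1^2/(2t^2)-\{y-g(x_1/t)\}^2/2\big].
$$

The law $p_t^1$ is its image under a Markov kernel that does not depend on $t$. The density of $p_t^0$ has the further factor $(t/x_1)e^{-tx_2/x_1}$, $x_2>0$. At $t=1$, all $t$-derivatives of the logarithms of these two densities are bounded by polynomials in $R$, $G$ and $|\varepsilon|$. Scale invariance then gives $\|\partial_t^jp_t^i\|_{TV}\le C_jt^{-j}$.

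We also have $\chi^2(p_t^i,p_{t'}^i)\le C(t-t')^2$ for $t,t'$ near one. Indeed, integrating over $y$ contributes at most $\exp\{Cx_1^2(t-t')^2\}$. Integrating over $x_2$ contributes $t^2/\{t'(2t-t')\}$. The remaining Gaussian integral is $1+O\{(t-t')^2\}$.

Fix an integer $m$ with $nk^{-m}\to0$. Let $\pi_i^*$ be the $m$-point Gauss quadrature of $\pi_i$, which has the same first $2m-1$ moments. The standardized gamma moments converge to the normal ones, so the nodes lie within $Ck^{-1/2}$ of one. Put $\bar p^i=\int p_t^i\,d\pi_i^*(t)$. Since

$$
\int|t-1|^{2m}\max(1,t^{-2m})\,d\pi_i(t)=O(k^{-m}),
$$

Taylor's formula and (14) give $\|\bar p^0-\bar p^1\|_{TV}=O(k^{-m})=o(1/n)$.

STEP 3. *The mixtures.* Let $U$ be uniform on the union of the left halves of the $N_1$ intervals. Under hypothesis $i$, give $t(u)$ independent $\pi_i^*$-distributed values on these halves, and interpolate linearly between them. The $s$-Hölder constant of $t(\cdot)$ is at most $Ck^{-1/2}N_1^s\le CC_0^{-1/2}$. Use the distortion $(1,t(u),1)$ under hypothesis 0 and $(1,t(u),t(u))$ under hypothesis 1.

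The design average of $t(\cdot)$ is $\bar t=1+O_P\{(kN_1)^{-1/2}\}=1+o_P(1/k)$. Divide $t(\cdot)$ by $\bar t$, multiply the affected predictors by $\bar t$, and divide their coefficients by $\bar t$. This leaves the data unchanged, restores $\mathbb E\phi_r(U)=1$, and moves $\beta$ by $o_P(1/k)$. The resulting configurations lie in $\mathcal W(L,\varrho)$ for large $n$.

It remains to control the dependence between observations that share a multiplier. Fix $i$, omit it from the notation, and put

$$
\lambda(t,t')=\int(p_t-\bar p)(p_{t'}-\bar p)/\bar p .
$$

For independent $t,t'\sim\pi_i^*$, $\lambda$ has mean zero. By Cauchy–Schwarz, convexity of $\chi^2$ and Step 2, $|\lambda|\le C/k$. An interval with $j$ observations therefore satisfies

$$
\chi^2\Big(\int p_t^{\otimes j}d\pi_i^*,\ \bar p^{\otimes j}\Big)=\mathbb E(1+\lambda)^j-1\le\binom j2\Big(\frac Ck\Big)^2\Big(1+\frac Ck\Big)^{j-2}.
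$$

Average over $j\sim\operatorname{Bin}(n,1/N_1)$ and sum over the intervals. The squared Hellinger distance between mixture $i$ and $(P_U\otimes\bar p^i)^{\otimes n}$ is then at most $Cn^2/(N_1k^2)\le C/C_0^2$.

For large $C_0$ and $n$, the two mixtures are thus within $1/4$ in total variation. Their parameters are separated by $\{\sqrt2+o_P(1)\}/k$, and $1/k\asymp r_n$. The two-point testing bound proves (ii). □
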